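\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm\itshape}
  {\endinnercustomthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\newcommand{\kk}{\Bbbk}
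\newcommand{\x}{\mathbf x}
\newcommand{\HH}{\mathsf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathbf F}

\begin{document}

\title[Set-pair systems and squarefree symbolic powers]{Set-pair systems and the largest regularity of squarefree symbolic powers, with applications to the Kim--Lew conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Kim and Lew on tolerance complexes predicts that if a squarefree monomial ideal $I$ has regularity at most $r$, then its $k$-th squarefree symbolic power has regularity at most the Erd\H{o}s--Gallai number $\eta(r,k)$. For every $k$, we prove the conjecture for all sufficiently large $r$, and we find the exact maximum of the regularity in this range. For Stanley--Reisner ideals of nerves of convex sets, we prove the conjecture in every dimension and for every $k$. For arbitrary $I$, $r$ and $k$, we prove it up to a factor of two. All three bounds hold over every field, and already for the full symbolic power $I^{(k)}$. The main tool is a theorem that extracts a Bollob\'as set-pair system from the homology of a union of stars in a Leray complex.
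\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity of the powers of a homogeneous ideal is eventually a linear function of the exponent \cite{CHT,Kod}. For symbolic powers of squarefree monomial ideals, the growth rate is governed by a polyhedron \cite{DHNT}. These asymptotic results say little about a given power. For edge ideals of graphs, a formula for all powers was obtained very recently by Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM}. Much less is known when the generators have higher degree.

Let $I$ be a squarefree monomial ideal. Its $k$-th \emph{squarefree symbolic power} $I^{\{k\}}$, introduced by Seyed Fakhari \cite{Fak}, is generated by the squarefree monomials of the symbolic power $I^{(k)}$. Chau, Das, Roy and Saha \cite{CDRS} asked for combinatorial bounds on the regularity of such ideals, and used admissible sets to give a lower bound for every $I$. This article concerns the opposite direction.

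\begin{question}
How large can $\reg I^{\{k\}}$ and $\reg I^{(k)}$ be when $\reg I\le r$?
\end{question}

A conjectural answer comes from discrete geometry. The \emph{$t$-tolerance complex} of a simplicial complex $K$ consists of the sets from which a face of $K$ is obtained by removing at most $t$ elements. Its Stanley--Reisner ideal is $I_K^{\{t+1\}}$. Let $\eta(r,k)$ be the Erd\H{o}s--Gallai number, defined in Section~\ref{sec:prelim}. Motivated by the tolerant Helly theorem of Eckhoff \cite{Eck} and of Montejano and Oliveros \cite{MO}, Kim and Lew \cite[Conjecture~1.3]{KL} conjectured that the $t$-tolerance complex of a $d$-Leray complex is $(\eta(d+1,t+1)-1)$-Leray. As Selvaraja \cite{Sel} observed, this is the following statement, with $r=d+1$ and $k=t+1$.

\begin{conjecture}[Kim--Lew]\label{conj}
If $I$ is a squarefree monomial ideal with $\reg I\le r$, then $\reg I^{\{k\}}\le\eta(r,k)$.
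\end{conjecture}

Kim and Lew proved a weaker bound under the stronger hypothesis that $K$ is $d$-collapsible. It grows exponentially in $t$ when $d\ge2$. Under that hypothesis they reached the conjectured value for $d=1$ and for $(d,t)=(2,1)$. Selvaraja verified the conjecture for several classes, including squarefree stable ideals and complexes with at most $d+1$ facets. For edge ideals of graphs it follows from \cite{DM}.

Our first main result settles the conjecture, for each $k$, for all but finitely many $r$. It also gives the exact answer to the question above. Put
\begin{equation}\label{eq:f}
f(r,k)=a+k-1+\Big\lceil\frac rk\Big\rceil\binom{a+k-1}{k-1},\qquad\text{where } a=\Big\lfloor\frac{r(k-1)}k\Big\rfloor .
\end{equation}

\begin{customthm}{\ref{thm:exact}}
For every $k\ge2$ there is an integer $r_0(k)$ such that, for $r\ge r_0(k)$ and over every field,
\[
\max\reg I^{\{k\}}=\max\reg I^{(k)}=\eta(r,k)=f(r,k),
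\]
where the maxima run over all squarefree monomial ideals with $\reg I\le r$.
\end{customthm}

The second main result covers the geometric setting in which the conjecture arose, with no restriction on the parameters. Nerves of convex sets in $\mathbb R^d$ are $d$-Leray \cite{Weg}. Let $h(d,t)$ be the Helly number with tolerance $t$ in $\mathbb R^d$ (see Section~\ref{sec:convex}).

\begin{customthm}{\ref{thm:convex}}
Let $K$ be the nerve of a finite family of convex sets in $\mathbb R^d$. Then, for every $k\ge2$,
\[
\reg I_K^{\{k\}}\le\reg I_K^{(k)}\le h(d,k-1)\le\eta(d+1,k).
\]
For all $d$ and $k$, some such nerve satisfies $\reg I_K^{\{k\}}=h(d,k-1)$.
\end{customthm}

For arbitrary ideals with $r<r_0(k)$ we do not prove the conjecture, but we come within a factor of two.

\begin{customthm}{\ref{thm:two}}
Let $I$ be a squarefree monomial ideal with $\reg I\le r$. Then, for every $k\ge2$,
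\[
\reg I^{\{k\}}\le\reg I^{(k)}<\eta(r,k-1)+f(r,k)\le2\,\eta(r,k).
\]
\end{customthm}

In particular, for fixed $r\ge2$ the largest possible regularity has order $k^{r-1}$.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:stars} contains the homological set-pair theorem, and Section~\ref{sec:app} applies it to symbolic powers. Sections~\ref{sec:large} and~\ref{sec:convex} treat ideals of large regularity and nerves of convex sets, respectively.

\section{Preliminaries and basic results}\label{sec:prelim}

Throughout, $\kk$ is a field, $r\ge1$, $k\ge2$ and $t=k-1$. We refer to \cite{HH} for standard facts on monomial ideals.

\subsection{Critical hypergraphs and set-pair systems}
Let $\cH$ be a finite hypergraph with nonempty edges. A \emph{transversal} is a set meeting every edge, and $\tau(\cH)$ is the least size of a transversal. We call $\cH$ \emph{$k$-critical} if it has no isolated vertex, $\tau(\cH)=k$, and the removal of any edge lowers $\tau$. The \emph{Erd\H{o}s--Gallai number} $\eta(r,k)$ is the largest number of vertices of an $r$-uniform $k$-critical hypergraph \cite{EG}. Adding a disjoint edge shows that it increases with $k$. Tuza \cite{Tuz} proved that $\eta(r,k)<\binom{r+k-1}{r-1}+\binom{r+k-2}{r-1}$ for $r\ge2$.

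The following is a weighted form of a standard observation (cf.\ \cite{MO}).

\begin{lemma}\label{lem:eta}
Let $\cH$ have edges of size at most $r$ and positive integer weights on its vertices. Let $s\ge1$ be the least weight of a transversal. Then the union of all transversals of weight $s$ has weight at most $\eta(r,s)$.
\end{lemma}

\begin{proof}
Replace each vertex by as many copies as its weight, and each edge by all of its lifts. A set of copies is a transversal exactly when the vertices having all their copies in it form a transversal of $\cH$. So we may assume that all weights are $1$.

Choose a minimal subfamily $\cH'$ of edges with $\tau(\cH')=s$. Every vertex of a transversal of size $s$ lies in an edge of $\cH'$, since otherwise $\tau(\cH')<s$. Enlarge each edge of $\cH'$ to size $r$ by new vertices of its own. This does not change the transversal number of any subfamily, so the result is $s$-critical.
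\end{proof}

A \emph{set-pair system} is a sequence $(A_i,C_i)_{i=1}^m$ of pairs of finite sets such that $A_i\cap C_j=\emptyset$ if and only if $i=j$. It has \emph{type $(r,t)$} if $|A_i|\le r$ and $|C_i|\le t$ for all $i$. In a uniformly random ordering of the ground set, the events
\[
E_i=\{\text{all elements of $C_i$ precede all elements of $A_i$}\}
\]
are pairwise disjoint. This is Katona's proof \cite{Kat} of Bollob\'as' inequality \cite{Bol}:
\begin{equation}\label{eq:bol}
\sum_{i=1}^m\binom{|A_i|+|C_i|}{|C_i|}^{-1}=\sum_{i=1}^m\Pr(E_i)\le1 .
\end{equation}

For $0\le a\le r$, put $g(a)=(r-a)\binom{a+t}t$. The integer $g(a)-g(a-1)$ has the sign of $rt-ak$. Hence
\begin{equation}\label{eq:fmax}
f(r,k)=\max_{0\le a\le r}\{a+t+g(a)\}.
\end{equation}
By \eqref{eq:bol}, every set-pair system of type $(r,t)$ satisfies
\begin{equation}\label{eq:weights}
\sum_{i=1}^m(r-|A_i|)\le\max_a g(a)<f(r,k).
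\end{equation}

\subsection{Simplicial complexes}
A \emph{complex} on a finite set $V$ is a family of subsets closed under inclusion. Singletons need not be faces, and the \emph{void} complex has no faces at all. The \emph{star} of $\sigma\in K$ is $\st\sigma=\{Z\subseteq V:Z\cup\sigma\in K\}$.

For a complex $\Delta$ and $Y\subseteq V$, consider the augmented chain complex over $\kk$ of the simplex $2^Y$ modulo that of $\Delta[Y]=\Delta\cap2^Y$. Its basis consists of the nonfaces $Z\subseteq Y$. We place $Z$ in degree $|Z|$ and write $\HH_n(\Delta,Y)$ for the homology. The following properties are immediate.
\begin{enumerate}
\item[(H1)] If $Y\ne\emptyset$, then $\HH_n(\Delta,Y)\cong\widetilde H_{n-2}(\Delta[Y];\kk)$.
\item[(H2)] If $Y\in\Delta$, then $\HH_*(\Delta,Y)=0$. If $\Delta$ is void, then $\HH_n(\Delta,Y)=0$ for $n\ne0$. Moreover, $\HH_0(\Delta,Y)\ne0$ if and only if $\Delta$ is void and $Y=\emptyset$.
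\item[(H3)] If $\Delta=\Delta'\cup2^F$, there is an exact sequence
\[
\HH_n(\Delta',Y)\longrightarrow\HH_n(\Delta,Y)\longrightarrow\HH_{n-1}(\Delta',Y\cap F).
\]
\end{enumerate}

\subsection{Symbolic powers and degree complexes}
Let $S=\kk[x_v:v\in V]$ and $\x_F=\prod_{v\in F}x_v$. We write a squarefree monomial ideal as a Stanley--Reisner ideal $I=I_K$, and set $\reg0=0$. To avoid trivial cases, we assume that $I$ is nonzero and proper, that is, $\emptyset\in K$ and $V\notin K$. By Hochster's formula, $K$ is $d$-Leray over $\kk$ if and only if $\reg I_K\le d+1$. The restriction lemma \cite[Lemma~4.4]{HHZ} gives
\[
\reg I^{\{k\}}\le\reg I^{(k)};
\]
see also \cite{Fak}. So it suffices to bound $\reg I^{(k)}$.

Given $w\in\mathbb N^V$, put $|w|=\sum_vw_v$, and define the \emph{cost} of a set $F\subseteq V$ to be $\sum_{v\notin F}w_v$. Let $\Delta_{w,s}(K)$ be the complex generated by the faces of $K$ of cost at most $s$.

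\begin{lemma}\label{lem:tak}
There are a face $G\in K$ with link $L$ on $V'=V\setminus G$, a vector $w\in\mathbb N^{V'}$ and an integer $n\ge1$ such that
\[
\HH_n(\Delta_{w,t}(L),V')\ne0\qquad\text{and}\qquad\reg I_K^{(k)}\le|w|+n .
\]
\end{lemma}

\begin{proof}
Choose $i$ and $b\in\mathbb Z^V$ with $H^i_{\mathfrak m}(S/I_K^{(k)})_b\ne0$ and $\reg I_K^{(k)}=i+1+\sum_vb_v$. Let $G=\{v:b_v<0\}$, and let $w$ be the restriction of $b$ to $V'$. Takayama's formula \cite{Tak}, in the form given for symbolic powers in \cite{MT}, says that $G\in K$ and that this graded component has the same dimension as $\widetilde H_{i-|G|-1}(\Delta_{w,t}(L);\kk)$. Take $n=i-|G|+1$. The assertion follows from (H1) and $\sum_vb_v\le|w|-|G|$.
\end{proof}

The ideal $I_L$ has the same generators as $I_K:\x_G$. It is therefore nonzero and proper, and $\reg I_L\le\reg I_K$.

\section{Unions of stars, set-pair systems and homology}\label{sec:stars}

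In this section, $K$ is a complex on $V$ with $\reg I_K\le r$. For a family $\cR$ of faces of $K$, put $\Delta_{\cR}=\bigcup_{\sigma\in\cR}\st\sigma$. The union theorem of Kalai and Meshulam \cite{KM2} shows that $\HH_n(\Delta_{\cR},V)=0$ for $n>r|\cR|$. We prove that only the members of a set-pair system need to be counted, and that each of them contributes at most $r-|A_i|$.

\begin{definition}
A \emph{labelled complex} is a finite-dimensional chain complex $C$ over $\kk$ with a homogeneous basis, together with a set $F(e)\subseteq V$ for each basis element $e$. We require that $\partial e$ involve only basis elements $e'$ with $F(e')\supseteq F(e)$. A \emph{morphism} is a chain map with the same property.

For $Z\subseteq V$, the \emph{stalk} $C_Z$ is the subcomplex spanned by the $e$ with $F(e)\supseteq Z$. For $Y\subseteq V$, we write $C^Y$ for the quotient complex spanned by the $e$ with $F(e)\cap Y=\emptyset$.
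\end{definition}

Tensor products over $\kk$ are labelled by $F(e\otimes e')=F(e)\cap F(e')$, so that $(C\otimes C')_Z=C_Z\otimes C'_Z$. This is Herzog's generalization of the Taylor complex \cite{Her}.

\begin{lemma}\label{lem:stalk}
Let $\varphi\colon C\to C'$ be a morphism.
\begin{enumerate}
\item If $\varphi$ is a quasi-isomorphism on the stalks at all $Z\subseteq Y$, then $C^Y\to(C')^Y$ is a quasi-isomorphism. In particular, $C^Y$ is acyclic if $C_Z$ is acyclic for all $Z\subseteq Y$.
\item If $\varphi$ is a quasi-isomorphism on all stalks, then so is some morphism $C'\to C$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a natural exact sequence of complexes
\begin{equation}\label{eq:cech}
\cdots\longrightarrow\bigoplus_{Z\subseteq Y,\,|Z|=2}C_Z\longrightarrow\bigoplus_{Z\subseteq Y,\,|Z|=1}C_Z\longrightarrow C_\emptyset\longrightarrow C^Y\longrightarrow0 .
\end{equation}
Indeed, the copies of a basis element $e$ in the stalks span the augmented chain complex of the simplex on $F(e)\cap Y$. This gives (1).

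For (2), give $e$ the multidegree of $\x_{V\setminus F(e)}$. Labelled complexes then become bounded complexes of multigraded free $S$-modules, whose strands are the stalks. A quasi-isomorphism between such complexes has a multigraded homotopy inverse.
\end{proof}

Let $J=(\x_{V\setminus F}:F\in K)$ be the Alexander dual of $I_K$. Let $\FF$ be the labelled complex that corresponds to the minimal free resolution of $S/J$. By Terai's theorem \cite[Proposition~8.1.10]{HH}, it lies in degrees $0,\dots,r$. In degree $0$ it has a single basis element $1$, with label $V$. The labels of all other basis elements are faces of $K$. The stalk $\FF_Z$ is acyclic if $Z\in K$, and equals $\kk\cdot1$ otherwise.

Put $T(\cR)=\bigotimes_{\sigma\in\cR}\FF_\sigma$, with $T(\emptyset)=\kk\cdot1$. For $\cR'\subseteq\cR$, we regard $T(\cR')$ as a subcomplex of $T(\cR)$ by inserting $1$ in the other factors. The stalk $T(\cR)_Z=\bigotimes_\sigma\FF_{\sigma\cup Z}$ is acyclic if $Z\in\Delta_{\cR}$, and equals $\kk\cdot1$ otherwise. So \eqref{eq:cech} yields
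\begin{equation}\label{eq:T}
H_n(T(\cR)^Y)\cong\HH_n(\Delta_{\cR},Y).
\end{equation}

The next lemma replaces one factor $\FF_\sigma$ by a larger complex whose basis elements carry a subset of $\sigma$.

\begin{lemma}\label{lem:model}
Let $\sigma\in K$. There are a labelled complex $P$, a morphism $\pi\colon P\to\FF_\sigma$ that is a quasi-isomorphism on all stalks, and a set $A(p)\subseteq\sigma$ for each basis element $p$ of $P$, with the following properties.
\begin{enumerate}
\item $F(p)\supseteq\sigma$ and $\deg p\le r-|A(p)|$.
\item $\partial p$ involves only basis elements $p'$ with $A(p')\supseteq A(p)$.
\item If $A\cup Z\in K$, then the subquotient $Q_{A,Z}$ of $P_Z$ spanned by the $p$ with $A(p)=A$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensor $\FF$ with the augmented cochain complex of the simplex $2^\sigma$, placing $A\subseteq\sigma$ in degree $-|A|$. The differential of $e\otimes A$ can only enlarge $F(e)$ or $A$. So the elements with $A\cap F(e)\ne\emptyset$ span a subcomplex. Let $P$ be the quotient. Its basis consists of the $p=e\otimes A$ with $A\subseteq\sigma\setminus F(e)$. Set $F(p)=F(e)\cup\sigma$ and $A(p)=A$. Then (1) and (2) hold.

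Up to a shift, $Q_{A,Z}$ is $(\FF_{Z\setminus\sigma})^A$. If $A\cup Z\in K$, then $\FF_{(Z\setminus\sigma)\cup A'}$ is acyclic for every $A'\subseteq A$. Thus (3) follows from Lemma~\ref{lem:stalk}(1).

Finally, $e\mapsto e\otimes\emptyset$ is an injective morphism $\FF_\sigma\to P$. Filter a stalk of its cokernel by the degree of $e$. The graded pieces are direct sums of augmented cochain complexes of simplices on nonempty sets $\sigma\setminus F(e)$, so they are acyclic. Lemma~\ref{lem:stalk}(2) now provides $\pi$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:stars}
Let $\cR$ be a family of faces of $K$ with $\HH_n(\Delta_{\cR},V)\ne0$. Then there are $\sigma_1,\dots,\sigma_m\in\cR$ and sets $A_1,\dots,A_m$ of size less than $r$ such that
\begin{enumerate}
\item $A_i\subseteq\sigma_j$ if and only if $i=j$;
\item $\sigma_1\cap\dots\cap\sigma_m=\emptyset$;
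\item $n\le\sum_{i=1}^m(r-|A_i|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the following statement by induction on $|\cR|$. The theorem is the case $Y=V$, $\cP=\emptyset$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $Y\subseteq V$, and let $\cP$ be a family of faces with $Y\cup\rho\in K$ for all $\rho\in\cP$. If $\HH_n(\Delta_{\cR},Y)\ne0$, then there are $m\ge0$ pairs $(\sigma_i,A_i)$, with $\sigma_i\in\cR$ and $|A_i|<r$, such that \textup{(1)} and \textup{(3)} hold, $Y\cap\sigma_1\cap\dots\cap\sigma_m=\emptyset$, and no $A_i$ is contained in a member of $\cP$.}
\smallskip

If $\cR=\emptyset$, then $Y=\emptyset$ and $n=0$ by (H2), and we take $m=0$. Otherwise, choose $\sigma\in\cR$ and put $\cR'=\cR\setminus\{\sigma\}$. By induction and \eqref{eq:T}, we may assume that
\begin{equation}\label{eq:drop}
H_n(T(\cR')^Y)=0 .
\end{equation}

Take $P$ and $\pi$ from Lemma~\ref{lem:model}. For $A\subseteq\sigma$, let $\cR_A=\{\rho\in\cR':A\not\subseteq\rho\}$. Define
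\[
B=\bigoplus_p\,p\otimes T(\cR_{A(p)})\ \subseteq\ P\otimes T(\cR'),
\]
where $p$ runs over the basis elements for which $A(p)$ lies in no member of $\cP$. This is a subcomplex by Lemma~\ref{lem:model}(2), because $\cR_A$ grows with $A$.

We show that the inclusion is a quasi-isomorphism on the stalk at each $Z\subseteq Y$. Filter both sides by $|A(p)|$, and compare the pieces that belong to a set $A$. On the right the piece is $Q_{A,Z}\otimes T(\cR')_Z$. On the left it is $Q_{A,Z}\otimes T(\cR_A)_Z$ or zero. If $A\cup Z\in K$, both are acyclic. If $A\cup Z\notin K$, then $A$ lies in no member of $\cP$, and $\FF_{\rho\cup Z}=\kk\cdot1$ for every $\rho\supseteq A$. In this case the two pieces are equal.

By Lemma~\ref{lem:stalk}(1), the morphism $\pi\otimes\mathrm{id}$ therefore induces an isomorphism
\begin{equation}\label{eq:iso}
H_n(B^Y)\cong H_n(T(\cR)^Y)\ne0 .
\end{equation}

Call $p$ \emph{good} if $\deg p\ge1$ and $F(p)\in K$. The basis elements that are not good span a subcomplex of $P$. The map $\pi$ sends this subcomplex into $\kk\cdot1$, since the basis elements of $\FF_\sigma$ of positive degree are labelled by faces. Hence the summands of $B$ with $p$ not good form a subcomplex $B_0$, which $\pi\otimes\mathrm{id}$ sends into $T(\cR')$. By \eqref{eq:drop} and \eqref{eq:iso}, the map $H_n(B_0^Y)\to H_n(B^Y)$ is zero. It follows that $H_n((B/B_0)^Y)\ne0$.

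Filter $(B/B_0)^Y$ by the degree of $p$. The graded pieces are direct sums of the complexes $T(\cR_{A(p)})^{Y\cap F(p)}$, shifted by $\deg p$. So for some good $p$ occurring in $B$ we have
\[
\HH_{n-\deg p}(\Delta_{\cR_A},Y')\ne0,\qquad\text{where }A=A(p),\quad Y'=Y\cap F(p).
\]
Here $1\le\deg p\le r-|A|$. Also $Y'\cup\sigma\subseteq F(p)\in K$, so the induction hypothesis applies to $\cR_A$, $Y'$ and $\cP\cup\{\sigma\}$.

Add $(\sigma,A)$ to the resulting pairs $(\sigma_i,A_i)$. We have $A\not\subseteq\sigma_i$ because $\sigma_i\in\cR_A$, and $A_i\not\subseteq\sigma$ because $\sigma$ was added to $\cP$. The set $A$ lies in no member of $\cP$, by the definition of $B$. Inequality (3) holds because $\deg p\le r-|A|$. The intersection condition holds because $Y\cap\sigma\subseteq Y'$. This proves the claim.
\end{proof}

\section{Applications to symbolic and squarefree symbolic powers}\label{sec:app}

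By Lemma~\ref{lem:tak}, we have to bound $|w|+n$ whenever $\HH_n(\Delta_{w,t}(K),V)\ne0$. We first express both terms through one set-pair system.

\begin{proposition}\label{prop:pairs}
Suppose that $\reg I_K\le r$ and $\HH_n(\Delta_{w,t}(K),V)\ne0$. Then there is a set-pair system $(A_i,C_i)_{i=1}^m$ of type $(r,t)$ with
\[
|w|=|C_1\cup\dots\cup C_m|\qquad\text{and}\qquad n\le\sum_{i=1}^m(r-|A_i|).
\]
\end{proposition}

\begin{proof}
Let $U=\supp w$, and let $\cR$ consist of the faces $\sigma\subseteq U$ of cost at most $t$. Then $\Delta_{\cR}=\Delta_{w,t}(K)$. Take $\sigma_i$ and $A_i$ from Theorem~\ref{thm:stars}. The pairs $(A_i,U\setminus\sigma_i)$ form a set-pair system, and the sets $U\setminus\sigma_i$ cover $U$.

Now replace each $u\in U$ by $w_u$ copies. Let $C_i$ consist of all copies of the elements of $U\setminus\sigma_i$, and replace each element of $A_i$ by its first copy. The resulting system has the required properties.
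\end{proof}

The term $|w|$ has a separate bound, which uses only the degrees of the generators. For graphs it reads $|w|\le2t$, and this case is contained in \cite[Theorem~5.2]{DM}.

\begin{proposition}\label{prop:weight}
Suppose that $I_K$ is generated in degrees at most $r$ and that $\HH_*(\Delta_{w,t}(K),V)\ne0$. Then $|w|\le\eta(r,t)$.
\end{proposition}

\begin{proof}
List the facets of $K$ of cost at most $t$ in order of non-increasing cost, and remove them from the list one at a time. We maintain a set $Y$, initially $V$, such that $\HH_*(\Delta',Y)\ne0$ for the complex $\Delta'$ generated by the remaining facets. By (H3), when $F$ is removed we can either keep $Y$ or replace it by $Y\cap F$. In the second case we call $F$ \emph{selected}. At the end $Y=\emptyset$, by (H2). Thus every vertex lies outside some selected facet.

For $0\le s<t$, let $Y_s$ be the value of $Y$ when exactly the facets of cost greater than $s$ have been removed. Then $Y_s\notin\Delta_{w,s}(K)$ by (H2). A selected facet of cost $c$ contains $Y_s$ for all $s<c$.

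Let $U=\supp w$. Define a hypergraph $\cH$ on $U\cup\{y_0,\dots,y_{t-1}\}$, where $U$ has the weights $w$ and the new vertices $y_s$ have weight $1$. Its edges are
\begin{itemize}
\item the minimal nonfaces $E\subseteq U$ of $K$;
\item the sets $(E\setminus Y_s)\cup\{y_s\}$, for the minimal nonfaces $E\subseteq U\cup Y_s$ that meet $Y_s$.
\end{itemize}
All edges have size at most $r$. If $F$ is a selected facet of cost $c$, then $(U\setminus F)\cup\{y_c,\dots,y_{t-1}\}$ is a transversal of weight $t$. These transversals cover $U$.

Suppose that $D$ is a transversal of weight less than $t$, and let $c$ be the weight of $D\cap U$. Then $y_s\notin D$ for some $s$ with $c\le s<t$. The set $(U\setminus D)\cup Y_s$ contains no minimal nonface, since such a nonface would give an edge disjoint from $D$. So this set is a face of cost at most $c\le s$, which contradicts $Y_s\notin\Delta_{w,s}(K)$.

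The least weight of a transversal is therefore $t$, and Lemma~\ref{lem:eta} gives $|w|\le\eta(r,t)$.
\end{proof}

The lower bound comes from a classical construction of critical hypergraphs (see \cite{EG,Tuz}), with edges added to keep the regularity small.

\begin{example}\label{ex:sharp}
Let $a=\lfloor rt/k\rfloor$, and let $U$ be a set of size $a+t$. For each $a$-subset $A\subseteq U$, take a set $B_A$ of $r-a\ge1$ new vertices, these sets being pairwise disjoint. There are $f(r,k)$ vertices in all. Let
\[
I=(\x_E:E\subseteq U,\ |E|=a+1)+(\x_{A\cup B_A}:A\subseteq U,\ |A|=a).
\]
The first summand is a squarefree Veronese ideal, of regularity $a+1\le r$. Add the other generators one at a time. Each has degree $r$, and the colon ideal at each step is $(x_u:u\in U\setminus A)$. Hence $\reg I\le r$.

A vertex cover omits at most $a$ elements of $U$. If it omits an $a$-set $A$, then it meets $B_A$. So the smallest vertex covers have size $k$, and every vertex lies in one of the form $(U\setminus A)\cup\{y\}$ with $y\in B_A$. Therefore $I^{\{k\}}$ is generated by the product of all the variables. In the terminology of \cite{CDRS}, the whole vertex set is a $k$-admissible set with one part. Together with Lemma~\ref{lem:eta}, this gives
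\[
\reg I^{\{k\}}=f(r,k)\le\eta(r,k).
\]
\end{example}

\begin{theorem}\label{thm:two}
Let $I$ be a squarefree monomial ideal with $\reg I\le r$. Then, for every $k\ge2$,
\[
\reg I^{\{k\}}\le\reg I^{(k)}<\eta(r,k-1)+f(r,k)\le2\,\eta(r,k).
\]
\end{theorem}

\begin{proof}
Take $L$, $w$ and $n$ from Lemma~\ref{lem:tak}. Proposition~\ref{prop:weight}, applied to $L$, gives $|w|\le\eta(r,k-1)$. Proposition~\ref{prop:pairs} and \eqref{eq:weights} give $n<f(r,k)$. The last inequality follows from Example~\ref{ex:sharp} and the monotonicity of $\eta$ in $k$.
\end{proof}

By \eqref{eq:fmax} we have $f(r,k)\ge\binom{r+k-2}{r-1}$. So Theorem~\ref{thm:two}, Example~\ref{ex:sharp} and Tuza's bound show that, for fixed $r\ge2$, the largest regularity has order $k^{r-1}$.

\section{The exact bound for ideals of large regularity}\label{sec:large}

We now maximize the quantity supplied by Proposition~\ref{prop:pairs}. The idea is that a large union $\bigcup C_i$ forces a loss in Bollob\'as' inequality. We begin with a local form of the equality case of \eqref{eq:bol}.

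\begin{lemma}\label{lem:local}
Let $(A_l,C_l)_l$ be a set-pair system with $|C_l|=t$ for all $l$. Suppose that $C_j\not\subseteq A_i\cup C_i$, and put $B=C_i\cup C_j$. Then $B$ has an ordering in which no $C_l\subseteq B$ entirely precedes $A_l\cap B$.
\end{lemma}

\begin{proof}
Suppose not. We consider only indices $l$ with $C_l\subseteq B$, and put $S_l=(A_l\cap B)\cup C_l$. Let $x\in C_l$ and $D=C_l\setminus\{x\}$. We claim that
\begin{equation}\label{eq:S}
S_l=D\cup\{y\in B: D\cup\{y\}=C_{l'}\text{ for some }l'\}.
\end{equation}
If $D\cup\{y\}=C_{l'}$ with $l'\ne l$, then $y\in A_l$, because $A_l$ meets $C_{l'}$. This gives one inclusion.

Conversely, let $y\in A_l\cap B$. Order $B$ so that it begins with $D$, then $y$, then $x$. By assumption, some $C_{l'}$ precedes $A_{l'}\cap B$, and $l'\ne l$ because $y$ precedes $x$. Since $A_{l'}$ meets $C_l$, all $t$ elements of $C_{l'}$ precede $x$. Hence $C_{l'}=D\cup\{y\}$, and \eqref{eq:S} follows.

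By \eqref{eq:S}, exchanging one element of $C_l$ for another element of $S_l$ gives a set $C_{l'}$ with $S_{l'}=S_l$. Repeating such exchanges, we see that every $t$-subset of $S_i$ is some $C_l$ with $S_l=S_i$. Choose such a $C_l$ containing $C_j\cap S_i$. Then $l\ne j$, but $A_l\cap B=S_i\setminus C_l$ is disjoint from $C_j$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:stab}
For every $k\ge2$ there is $r_0(k)$ such that, for $r\ge r_0(k)$, every set-pair system $(A_i,C_i)_{i=1}^m$ of type $(r,k-1)$ satisfies
\[
|C_1\cup\dots\cup C_m|+\sum_{i=1}^m(r-|A_i|)\le f(r,k).
\]
\end{proposition}

\begin{proof}
After adding new elements to the sets $C_i$, we may assume that $|C_i|=t$ for all $i$. Write $u=|\bigcup_iC_i|$, $a_i=|A_i|$ and $f=f(r,k)$. Put
\[
\lambda_i=\binom{a_i+t}t^{-1},\qquad\delta=1-\sum_i\lambda_i\ge0,\qquad e_i=\#\{j:C_j\not\subseteq A_i\cup C_i\}.
\]
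All implied constants below depend only on $t$.

\smallskip
\noindent\textbf{Claim.} $\sum_ie_i\le O(r^{2t})\,\delta$.
\smallskip

Order the ground set by independent uniform times in $[0,1]$. Then $\delta$ is the probability that none of the events $E_l$ occurs. Let $W$ be the set of elements with time less than $\varepsilon=\big(2\cdot4^t(r+1)\big)^{-1}$.

Fix a set $B=C_i\cup C_j$ with $C_j\not\subseteq A_i\cup C_i$. Let $G_B$ be the event that $B$ is the union of all those $C_l$ that are contained in $W$. These events are disjoint for different sets $B$.

Let $D\subseteq B$ have size $t-q$, with $q\ge1$. The pairs $(A_l,C_l\setminus D)$ with $C_l\cap B=D$ form a set-pair system. By \eqref{eq:bol}, there are at most $\binom{r+q}q\le(r+1)^q$ of them. There are at most $4^t$ choices of $D$. So, conditionally on $B\subseteq W$, the probability that $W$ contains some $C_l\not\subseteq B$ is at most $4^t(r+1)\varepsilon=1/2$. Hence $\Pr(G_B)\ge\varepsilon^{2t}/2$.

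The event $G_B$ depends only on $W$, so conditionally on $G_B$ the ordering of $B$ is uniform. With conditional probability at least $1/(2t)!$, it is an ordering as in Lemma~\ref{lem:local}. In that case no $E_l$ occurs. Indeed, either $l=i$ or $A_l$ meets $C_i\subseteq W$. So $E_l$ would force $C_l\subseteq W$, hence $C_l\subseteq B$, and this is excluded by the choice of the ordering.

Thus each set $B$ contributes at least $\varepsilon^{2t}/(2\,(2t)!)$ to $\delta$. The sets $C_l$ are distinct, so each $B$ arises from at most $16^t$ ordered pairs $(i,j)$. This proves the claim.

\smallskip
By \eqref{eq:bol} we have $m\le\binom{r+t}t$, and so $u=O(r^t)$. Therefore, as $r\to\infty$,
\begin{equation}\label{eq:fu}
f-u\ge g(\lfloor r/2\rfloor)-u=(1+o(1))\frac{r^{t+1}}{2^{t+1}\,t!}.
\end{equation}
We distinguish two kinds of indices.

If $a_i\le r/8$, then $g(a_i)\le(1+o(1))\,r^{t+1}/(8^t\,t!)$. By \eqref{eq:fu}, this is at most $f-u$ for large $r$.

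If $a_i>r/8$, then $\lambda_i=O(r^{-t})$. The definition of $e_i$ gives $u\le a_i+t+te_i$, so \eqref{eq:fmax} yields
\[
g(a_i)\le f-a_i-t\le f-u+te_i .
\]

Combining the two cases with the claim, we obtain
\[
\sum_i(r-a_i)=\sum_i\lambda_i\,g(a_i)\le(1-\delta)(f-u)+O(r^{-t})\sum_ie_i\le(f-u)-\delta\big(f-u-O(r^t)\big).
\]
By \eqref{eq:fu}, the right-hand side is at most $f-u$ for large $r$.
\end{proof}

\begin{theorem}\label{thm:exact}
For every $k\ge2$ there is an integer $r_0(k)$ such that, for $r\ge r_0(k)$ and over every field,
\[
\max\reg I^{\{k\}}=\max\reg I^{(k)}=\eta(r,k)=f(r,k),
\]
where the maxima run over all squarefree monomial ideals with $\reg I\le r$.
\end{theorem}

\begin{proof}
Take $r_0(k)$ from Proposition~\ref{prop:stab}. Lemma~\ref{lem:tak} and Propositions~\ref{prop:pairs} and~\ref{prop:stab} give $\reg I^{\{k\}}\le\reg I^{(k)}\le f(r,k)$. Example~\ref{ex:sharp} attains this bound and shows that $f(r,k)\le\eta(r,k)$.

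It remains to prove that $\eta(r,k)\le f(r,k)$. Let $\cH$ be $r$-uniform and $k$-critical. For each edge $e$, choose a set $C_e$ of size $k-1$ meeting all the other edges. It is disjoint from $e$. With $U=\bigcup_eC_e$, the pairs $(e\cap U,C_e)$ form a set-pair system of type $(r,k-1)$. The number of vertices of $\cH$ is at most $|U|+\sum_e(r-|e\cap U|)$, and this is at most $f(r,k)$ by Proposition~\ref{prop:stab}.
\end{proof}

\section{Symbolic powers of nerves of convex sets}\label{sec:convex}

Families of convex sets are finite and may contain repetitions. A family is \emph{$t$-intersecting} if some point lies outside at most $t$ of its members. Let $h(d,t)$ be the largest size of a family of convex sets in $\mathbb R^d$ that is not $t$-intersecting, although all its proper subfamilies are. The tolerant Helly theorem \cite{Eck,MO} states that
\begin{equation}\label{eq:MO}
h(d,t)\le\eta(d+1,t+1).
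\end{equation}

We show that a homology class of a degree complex can be converted into a minimal family of this kind. The argument shrinks a convex body and cuts off its extreme points, in the spirit of Wegner's sweeping argument \cite{Weg}.

Let $(X_v)_{v\in V}$ be compact convex sets in $\mathbb R^d$, and let $\Omega\subseteq\mathbb R^d$ be closed. For a point $x$ and a set $D\subseteq\mathbb R^d$, put
\[
F(x)=\{v:x\in X_v\},\qquad\Delta(D)=\bigcup_{x\in D\cap\Omega}2^{F(x)} .
\]

\begin{lemma}\label{lem:sweep}
If $\HH_n(\Delta(\mathbb R^d),V)\ne0$, then there are compact convex sets $Q,Y_1,\dots,Y_n$ and points $x_1,\dots,x_n\in Q\cap\Omega$ such that
\begin{enumerate}
\item $x_l\in Y_i$ if and only if $l\ne i$;
\item $F(x)\subseteq F(x_i)$ for every $x\in Q\setminus Y_i$;
\item $Q\cap Y_1\cap\dots\cap Y_n\cap\Omega=\emptyset$ and $F(x_1)\cap\dots\cap F(x_n)=\emptyset$.
\end{enumerate}
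\end{lemma}

\begin{proof}
For $j=0,\dots,n$, we construct $Q$, $Y_1,\dots,Y_j$ and $x_1,\dots,x_j\in Q\cap\Omega$ that satisfy (1), (2) and
\begin{equation}\label{eq:inv}
\HH_{n-j}(\Delta(Q\cap D),Z)\ne0,\qquad\text{where }D=\bigcap_{i\le j}Y_i,\quad Z=\bigcap_{i\le j}F(x_i).
\end{equation}
For $j=0$ we have $D=\mathbb R^d$ and $Z=V$, and we let $Q$ be a large ball. For $j=n$, condition \eqref{eq:inv} gives (3), by (H2).

Let $j<n$. Consider the compact convex subsets of $Q$ that contain $x_1,\dots,x_j$ and satisfy \eqref{eq:inv}. Along a chain of such sets, the complexes $\Delta(Q\cap D)$ have a smallest member. By compactness, the intersection of the chain gives that same complex. By Zorn's lemma, we may therefore assume that $Q$ is minimal. Conditions (1) and (2) are unaffected.

Every point of $\conv\{x_1,\dots,x_j\}$ lies in $X_v$ for all $v\in Z$. If $Q$ were equal to this hull, then $\Delta(Q\cap D)$ would be void or would contain $Z$, contrary to \eqref{eq:inv} and (H2). So $Q$ has an extreme point $x\notin\{x_1,\dots,x_j\}$.

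Let $N$ be an open ball around $x$ that avoids $x_1,\dots,x_j$ and every $X_v$ with $v\notin F(x)$. Put $Y=\conv(Q\setminus N)$. This is a compact convex subset of $Q$ containing $x_1,\dots,x_j$. It does not contain $x$, because $x$ is extreme. By the minimality of $Q$,
\begin{equation}\label{eq:min}
\HH_{n-j}(\Delta(Y\cap D),Z)=0 .
\end{equation}
In particular, $N$ meets the closed set $Q\cap D\cap\Omega$. This holds for arbitrarily small $N$, so $x\in D\cap\Omega$.

Every $x'\in Q\setminus Y$ lies in $N$, and hence $F(x')\subseteq F(x)$. Consequently,
\[
\Delta(Q\cap D)=\Delta(Y\cap D)\cup2^{F(x)}.
\]
Now (H3), \eqref{eq:inv} and \eqref{eq:min} give $\HH_{n-j-1}(\Delta(Y\cap D),Z\cap F(x))\ne0$. We take $x_{j+1}=x$ and $Y_{j+1}=Y$.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $K$ be the nerve of a finite family of convex sets in $\mathbb R^d$. Then, for every $k\ge2$,
\[
\reg I_K^{\{k\}}\le\reg I_K^{(k)}\le h(d,k-1)\le\eta(d+1,k).
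\]
For all $d$ and $k$, some such nerve satisfies $\reg I_K^{\{k\}}=h(d,k-1)$.
\end{theorem}

\begin{proof}
Let $K$ be the nerve of $(X_v)_{v\in V}$. The link of a face $G$ is the nerve of the convex sets $X_v\cap\bigcap_{u\in G}X_u$, for $v\notin G$. By Lemma~\ref{lem:tak} and \eqref{eq:MO}, it therefore suffices to prove that $|w|+n\le h(d,t)$ whenever $n\ge1$ and $\HH_n(\Delta_{w,t}(K),V)\ne0$.

Choose a point in each nonempty intersection, and replace $X_v$ by the convex hull of the chosen points in it. This does not change $K$, so we may assume that each $X_v$ is compact. Let $c(x)$ be the cost of $F(x)$, and let $\Omega=\{x:c(x)\le t\}$. Then $\Omega$ is closed and $\Delta(\mathbb R^d)=\Delta_{w,t}(K)$. Take $Q$, $Y_i$ and $x_i$ from Lemma~\ref{lem:sweep}.

Let $\mathcal F$ be the family consisting of
\[
w_v\text{ copies of }X_v\cap Q\quad(v\in V),\qquad t+1-c(x_i)\text{ copies of }Y_i\cap Q\quad(1\le i\le n).
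\]
Since $c(x_i)\le t$, it has at least $|w|+n$ members.

By (1), each $x_i$ lies outside exactly $t+1$ members. By (1) and (3), each member fails to contain some $x_i$. So every proper subfamily of $\mathcal F$ is $t$-intersecting.

The family $\mathcal F$ itself is not. A point $x\in Q\cap\bigcap_iY_i$ has $c(x)\ge t+1$, by (3). A point $x\in Q\setminus Y_i$ has $c(x)\ge c(x_i)$ by (2), and it also lies outside the $t+1-c(x_i)$ copies of $Y_i\cap Q$. A point outside $Q$ lies outside all members, and there are at least $t+1$ of them. Hence $|w|+n\le|\mathcal F|\le h(d,t)$.

For the last statement, let $K$ be the nerve of a family that attains $h(d,t)$. Its $t$-tolerance complex is the boundary of a simplex, so $I_K^{\{k\}}$ is a principal ideal generated in degree $h(d,t)$.
\end{proof}

Thus the tolerance complexes of nerves in $\mathbb R^d$ are $(h(d,t)-1)$-Leray, and this value is best possible. Kim and Lew \cite{KL} used their bounds to derive tolerant colorful Helly theorems. The same route now shows that the Helly number itself is a sufficient number of colors.

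\begin{corollary}
Let $h=h(d,t)$, and let $\mathcal F_1,\dots,\mathcal F_h$ be nonempty families of convex sets in $\mathbb R^d$. If every choice of one member from each $\mathcal F_i$ is $t$-intersecting, then some $\mathcal F_i$ is $t$-intersecting.
\end{corollary}

\begin{proof}
The topological colorful Helly theorem \cite{KM1} says the following. If the vertices of an $(h-1)$-Leray complex are divided into $h$ nonempty classes, and every choice of one vertex from each class is a face, then some class is a face. By Theorem~\ref{thm:convex}, this applies to the $t$-tolerance complex of the nerve of $\mathcal F_1\sqcup\dots\sqcup\mathcal F_h$.
\end{proof}

\begin{remark}
For arbitrary ideals with $r<r_0(k)$, the gap between Theorem~\ref{thm:two} and Conjecture~\ref{conj} remains. The factor two arises because $|w|$ and $n$ are bounded separately. Theorems~\ref{thm:exact} and~\ref{thm:convex} suggest that the stronger inequality $\reg I^{(k)}\le\eta(\reg I,k)$ holds for every squarefree monomial ideal. Our arguments are homological, and they do not address the companion conjecture of Kim and Lew on collapsibility \cite[Conjecture~1.4]{KL}.
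\end{remark}

\begin{thebibliography}{99}

\bibitem{Bol}
B.~Bollob\'as.
\newblock On generalized graphs.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{CDRS}
T.~Chau, K.~K. Das, A.~Roy, and K.~Saha.
\newblock Admissible set and squarefree-power-like function with applications to squarefree symbolic powers.
\newblock {\em arXiv:2510.01366}, 2025.

\bibitem{CHT}
S.~D. Cutkosky, J.~Herzog, and N.~V. Trung.
\newblock Asymptotic behaviour of the Castelnuovo--Mumford regularity.
\newblock {\em Compositio Math.}, 118(3):243--261, 1999.

\bibitem{DHNT}
L.~X. Dung, T.~T. Hien, H.~D. Nguyen, and T.~N. Trung.
\newblock Regularity and Koszul property of symbolic powers of monomial ideals.
\newblock {\em Math. Z.}, 298:1487--1522, 2021.

\bibitem{DM}
L.~A. Dupont Garc\'ia and J.~Mart\'inez-Bernal.
\newblock Regularity formula for powers of edge ideals.
\newblock {\em arXiv:2612.04152}, 2026.

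\bibitem{Eck}
J.~Eckhoff.
\newblock A survey of the Hadwiger--Debrunner $(p,q)$-problem.
\newblock In {\em Discrete and Computational Geometry}, Algorithms Combin. 25, pages 347--377. Springer, 2003.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai.
\newblock On the minimal number of vertices representing the edges of a graph.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 6:181--203, 1961.

\bibitem{Her}
J.~Herzog.
\newblock A generalization of the Taylor complex construction.
\newblock {\em Comm. Algebra}, 35(5):1747--1756, 2007.

\bibitem{HH}
J.~Herzog and T.~Hibi.
\newblock {\em Monomial ideals}, volume 260 of {\em Graduate Texts in Mathematics}.
\newblock Springer, London, 2011.

\bibitem{HHZ}
J.~Herzog, T.~Hibi, and X.~Zheng.
\newblock Monomial ideals whose powers have a linear resolution.
\newblock {\em Math. Scand.}, 95(1):23--32, 2004.

\bibitem{KM1}
G.~Kalai and R.~Meshulam.
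\newblock A topological colorful Helly theorem.
\newblock {\em Adv. Math.}, 191(2):305--311, 2005.

\bibitem{KM2}
G.~Kalai and R.~Meshulam.
\newblock Intersections of Leray complexes and regularity of monomial ideals.
\newblock {\em J. Combin. Theory Ser. A}, 113(7):1586--1592, 2006.

\bibitem{Kat}
G.~O.~H. Katona.
\newblock Solution of a problem of A.~Ehrenfeucht and J.~Mycielski.
\newblock {\em J. Combin. Theory Ser. A}, 17:265--266, 1974.

\bibitem{KL}
M.~Kim and A.~Lew.
\newblock Leray numbers of tolerance complexes.
\newblock {\em Combinatorica}, 43:985--1006, 2023.

\bibitem{Kod}
V.~Kodiyalam.
\newblock Asymptotic behaviour of Castelnuovo--Mumford regularity.
\newblock {\em Proc. Amer. Math. Soc.}, 128(2):407--411, 2000.

\bibitem{MT}
N.~C. Minh and N.~V. Trung.
\newblock Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals.
\newblock {\em Adv. Math.}, 226(2):1285--1306, 2011.

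\bibitem{MO}
L.~Montejano and D.~Oliveros.
\newblock Tolerance in Helly-type theorems.
\newblock {\em Discrete Comput. Geom.}, 45(2):348--357, 2011.

\bibitem{Sel}
S.~Selvaraja.
\newblock Tolerance complexes of chordal graphs and squarefree symbolic powers.
\newblock {\em arXiv:2611.14384}, 2026.

\bibitem{Fak}
S.~A. Seyed~Fakhari.
\newblock On the regularity of squarefree part of symbolic powers of edge ideals.
\newblock {\em J. Algebra}, 665:103--130, 2025.

\bibitem{Tak}
Y.~Takayama.
\newblock Combinatorial characterizations of generalized Cohen--Macaulay monomial ideals.
\newblock {\em Bull. Math. Soc. Sci. Math. Roumanie (N.S.)}, 48:327--344, 2005.

\bibitem{Tuz}
Zs.~Tuza.
\newblock Critical hypergraphs and intersecting set-pair systems.
\newblock {\em J. Combin. Theory Ser. B}, 39(2):134--145, 1985.

\bibitem{Weg}
G.~Wegner.
\newblock $d$-collapsing and nerves of families of convex sets.
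\newblock {\em Arch. Math. (Basel)}, 26:317--321, 1975.

\end{thebibliography}
\end{document}
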